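\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\def\g{\mathfrak{g}}\def\kk{\mathfrak{k}}\def\q{\mathfrak{q}}\def\a{\mathfrak{a}}
\def\n{\mathfrak{n}}\def\z{\mathfrak{z}}\def\s{\mathfrak{s}}\def\p{\mathfrak{p}}
\def\u{\mathfrak{u}}\def\bb{\mathfrak{b}}\def\rr{\mathfrak{r}}\def\ft{\mathfrak{t}}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\H{\mathbb{H}}
\def\hcx{\{J_\alpha\}}
\def\ad{\operatorname{ad}}\def\tr{\operatorname{tr}}
\def\SL{\operatorname{SL}}\def\GL{\operatorname{GL}}\def\SU{\operatorname{SU}}
\def\alt{{\textstyle\bigwedge}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

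\title{Compact locally homogeneous HKT manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study HKT metrics on compact hypercomplex manifolds $\Gamma\backslash G/K$, where $G$ is an arbitrary Lie group and $K$ is compact. We prove that if such a metric exists, then the quaternionic part of the Chern-Ricci form is semipositive. When it vanishes, the manifold is finitely covered by a nilmanifold with an abelian hypercomplex structure. Otherwise, a finite cover carries a locally free action of $\SU(2)$. It follows that, for these manifolds, asphericity, triviality of the canonical bundle and the absence of positive scalar curvature on finite covers are equivalent conditions. In particular, the compact quotients of bounded symmetric domains have no counterpart in HKT geometry.
\end{abstract}

\maketitle

\section{Introduction}

A hypercomplex structure on a manifold of dimension $4n$ consists of three complex structures $J_1,J_2,J_3$ with $J_1J_2=-J_2J_1=J_3$. It is parallel for exactly one torsion-free connection, the Obata connection \cite{Ob}. In this setting the role of K\"ahler metrics is played by the hyper-K\"ahler with torsion (HKT) metrics \cite{GP}, and the role of Calabi-Yau manifolds by the compact HKT manifolds with Obata holonomy in $\SL(n,\H)$.

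Lie groups are a major source of compact examples, and the existence of HKT metrics has been examined for one class of groups at a time. The compact homogeneous spaces of Joyce \cite{Joy} are treated in \cite{GP,FuG,BM}. A nilmanifold with an invariant hypercomplex structure is HKT exactly when the structure is abelian \cite{DF,BDV}. For solvable groups this statement fails \cite{BF}. Gentili and Tardini \cite{GT} proved that HKT solvmanifolds with holonomy in $\SL(n,\H)$ carry balanced HKT metrics, and Andrada and Barberis \cite{AB} showed that a unimodular almost abelian HKT Lie algebra is hyper-K\"ahler. These results leave aside non-compact groups with a semisimple part, with or without isotropy.

In K\"ahler geometry such groups are essential. Compact locally homogeneous K\"ahler manifolds are built from flag manifolds, flat spaces and bounded symmetric domains (see \cite{Ha}), according to the sign of the Ricci curvature. In this article we show that the third type is absent from HKT geometry, and we determine the second one completely. No assumption is made on the group, and the HKT metric is not assumed to be invariant.

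\begin{theorem}\label{main}
Let $M$ be a compact locally homogeneous hypercomplex manifold admitting an HKT metric. Let $\rho$ be the Chern-Ricci form of $(M,J_1)$ for a locally homogeneous metric. Then
\begin{equation}\label{ineq}
\rho(v,J_1v)+\rho(J_2v,J_3v)\geq 0\qquad\text{for all } v\in TM,
\end{equation}
and exactly one of the following holds.
\begin{enumerate}
\item[(A)] Equality holds in \eqref{ineq} for all $v$, and $M$ is finitely covered, as a hypercomplex manifold, by a nilmanifold with an abelian hypercomplex structure.
\item[(B)] The inequality is strict for some $v$, a finite cover of $M$ carries a locally free action of $\SU(2)$, and $M$ is not aspherical.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{equiv}
For $M$ as above, of dimension $4n$, the following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is finitely covered by a nilmanifold with an abelian hypercomplex structure;
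\item[(ii)] $M$ is aspherical;
\item[(iii)] the holonomy of the Obata connection is contained in $\SL(n,\H)$;
\item[(iv)] a positive power of the canonical bundle of $(M,J_1)$ is holomorphically trivial;
\item[(v)] no finite cover of $M$ admits a metric of positive scalar curvature.
\end{enumerate}
In this case the Obata holonomy group has a unipotent subgroup of finite index.
\end{corollary}

The implication (iv)$\Rightarrow$(i) is an HKT analogue of the theorem of Alekseevskii and Kimel'fel'd \cite{AK} that homogeneous Ricci-flat metrics are flat. The implication (ii)$\Rightarrow$(i) excludes all locally symmetric spaces of non-compact type and all torus bundles over them, as far as locally homogeneous hypercomplex structures are concerned. For solvable groups it parallels Hasegawa's theorem \cite{Has} on K\"ahler solvmanifolds. Inequality \eqref{ineq} refines the sign conditions on the Chern scalar curvature in \cite{FuG} to a condition in every direction. We do not classify the manifolds of type (B).

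The article is organized as follows. In \S\ref{prelim} we attach to a homogeneous HKT manifold a family of differentials and a $1$-form $m$, the modular form. In \S\ref{ricci} we prove semipositivity by moving the metric inside the cone of HKT metrics (Proposition \ref{positive}). In \S\ref{nonzero} we show that a non-zero modular form produces a solution of a Nahm-type equation in the centralizer of the isotropy, which leads to the $\SU(2)$-action (Proposition \ref{nahm}). In \S\ref{zero} we treat the case $m=0$ (Theorem \ref{nil}). There we use ideas from Verbitsky's Hodge theory \cite{V02}, from the Lefschetz argument of Benson and Gordon \cite{BG} as applied in \cite{BDV} and twisted by Kasuya \cite{Ka}, and from the radiance obstruction of Goldman and Hirsch \cite{GH}. The main results are deduced in \S\ref{compact}, where we also give examples.

\section{Preliminaries}\label{prelim}

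\subsection{HKT metrics}
A metric $g$ is hyperhermitian if it is Hermitian for each $J_\alpha$. It is determined by the form $\Omega$ of type $(2,0)$ for $J_1$ given by $\Omega(x,y)=g(x,J_2y)$ on vectors of type $(1,0)$. The metric is HKT if and only if $\partial\Omega=0$ \cite{GP}. This condition is linear, so averages of HKT metrics are HKT. An HKT metric is balanced if and only if $\Omega^n$ is holomorphic \cite{V09}.

A hypercomplex structure on a Lie algebra is \emph{abelian} if $[J_\alpha u,J_\alpha v]=[u,v]$ for all $u,v,\alpha$. Equivalently, the $(1,0)$-space of each $J_\alpha$ is an abelian subalgebra. All invariant hyperhermitian metrics are then HKT \cite{DF}. Summing over the sheets of a finite covering, we see that every manifold as in Theorem \ref{main}(A) does admit HKT metrics.

\subsection{Locally homogeneous manifolds}
A compact connected hypercomplex manifold $M$ is \emph{locally homogeneous} if it has a hyperhermitian metric such that the triholomorphic isometries of the universal cover $X$ act transitively. This includes all smooth compact quotients $\Gamma\backslash G/K$, with $\Gamma$ discrete and $K$ compact, of homogeneous spaces with a $G$-invariant hypercomplex structure.

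The group of triholomorphic isometries of $X$ has compact isotropy, hence finitely many components. Let $G$ be its identity component. Then $X=G/K$ with $K$ compact and connected. The group $\Gamma=\pi_1(M)\cap G$ has finite index in $\pi_1(M)$ and is a cocompact lattice in $G$, so $G$ is unimodular.

If $\phi$ is a $\Gamma$-invariant form on $X$, then $\int_{\Gamma\backslash G}g^*\phi\,dg$ is $G$-invariant, and this averaging commutes with $\partial$ and $\bar\partial$. As in \cite{FG}, it follows that if $M$ has an HKT metric, then $X$ has a $G$-invariant one.

We will use Auslander's theorem \cite{Au}. It states that if $N$ is a simply connected nilpotent Lie group, $C\subset\operatorname{Aut}(N)$ is compact and $\Gamma\subset N\rtimes C$ is discrete and cocompact, then $\Gamma\cap N$ is a lattice in $N$ and has finite index in $\Gamma$.

\subsection{Invariant forms}\label{setting}
From here to the end of \S\ref{zero}, $X=G/K$ is simply connected of dimension $4n$, $K$ is compact, and the connected Lie group $G$ acts effectively, preserving an HKT structure. We do not assume yet that $G$ is unimodular.

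Let $V=\g/\kk$, identified with a $K$-invariant complement of $\kk$, and let $p:\g_\C\to V_\C$ be the projection. Let $E\subset V_\C$ be the $(1,0)$-space of $J_1$. For $x\in E$ and $h=(h_1,h_2)\in\C^2\setminus\{0\}$ we put
\[ x_1=x,\qquad x_2=J_2x,\qquad x_h=h_1x_1+h_2x_2,\qquad E_h=\{x_h:x\in E\}.\]
The indices $1$ and $2$ always stand for $h=(1,0)$ and $h=(0,1)$. We have $V_\C=E_h\oplus E_{h'}$ whenever $h,h'$ are linearly independent. The antilinear map $jx=-J_2\bar x$ of $E$ satisfies
\[ j^2=-1,\qquad \overline{x_1}=(jx)_2,\qquad \overline{x_2}=-(jx)_1 .\]

For $\phi\in\alt^kE^*$ let $\phi^\dagger=\overline{\phi(j\,\cdot,\dots,j\,\cdot)}$. Then $\dagger$ is an antilinear algebra automorphism whose square is $(-1)^k$ in degree $k$. A $2$-form $\phi$ is \emph{real} if $\phi^\dagger=\phi$, and \emph{positive} if moreover $\phi(x,jx)>0$ for $x\ne0$. The form $\Omega$ is positive, and $\psi^\dagger\wedge\psi$ is semipositive for $\psi\in E^*$. By the spectral theorem for quaternionic Hermitian forms, given a real $\phi$ there is a basis $\psi_1,\psi_1^\dagger,\dots,\psi_n,\psi_n^\dagger$ of $E^*$ with
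\begin{equation}\label{diag}
\Omega=\sum_a\psi_a^\dagger\wedge\psi_a,\qquad \phi=\sum_a r_a\,\psi_a^\dagger\wedge\psi_a,\qquad r_a\in\R.
\end{equation}
For $w\in V_\C^*$ we define $w_h\in E^*$ by $w_h(x)=w(x_h)$. Then $w$ is real on $V$ if and only if $w_2=-w_1^\dagger$, and imaginary if and only if $w_2=w_1^\dagger$.

The Obata connection is invariant, so it is given by a $K$-equivariant linear map from $\g$ to $\operatorname{End}V$ extending the isotropy representation \cite[Ch.~X]{KN}. Its values commute with $\hcx$. We may therefore view it as a map $L:\g_\C\to\operatorname{End}E$, acting on $V_\C$ by $L(u)x_h=(L(u)x)_h$, with $L(\bar u)=jL(u)j^{-1}$. The vanishing of the torsion reads
\begin{equation}\label{torsion}
p[u,v]=L(u)p(v)-L(v)p(u),\qquad u,v\in\g_\C .
\end{equation}
This identity has three consequences.
\begin{itemize}
\item $\q_h=\kk_\C\oplus E_h$ is a subalgebra of $\g_\C$.
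\item $L|_{\q_h}$ is a representation, equivalent to the one on $\g_\C/\q_h$.
\item The map $\theta:\q_h\to E$ defined by $p(u)=\theta(u)_h$ is a cocycle for $L$, with kernel $\kk_\C$.
\end{itemize}

We define two real, $K$-invariant linear forms on $\g$, both vanishing on $\kk$:
\[\tau(u)=\tr L(u),\qquad m(u)=\tr(\ad_u)-\tau(u).\]
The Obata derivative of $\Omega^n$ is $-\tau\otimes\Omega^n$. Hence $\tau=0$ if and only if the metric is balanced. For $u\in\q_h$ we have $m(u)=\tr(\ad_u|_{\q_h})$, and we call $m$ the \emph{modular form}.

Through $\theta$, the relative Chevalley-Eilenberg complex of $(\q_h,\kk_\C)$ is identified with $(\alt E^*)^K$. Its differential $d_h$ is given by the usual formula for the operation
\begin{equation}\label{bracket}
[x,y]_h=L(x_h)y-L(y_h)x .
\end{equation}
In particular $d_h=h_1d_1+h_2d_2$, so $d_1$ and $d_2$ anticommute. The operator $d_1$ is $\partial$ acting on invariant forms. Since $j[x,y]_1=[jx,jy]_2$ and $j[x,y]_2=-[jx,jy]_1$, we have
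\begin{equation}\label{dagger}
(d_1\phi)^\dagger=-d_2\phi^\dagger,\qquad (d_2\phi)^\dagger=d_1\phi^\dagger .
\end{equation}
Thus $d_h\Omega=0$ for every $h$.

Let $\z$ be the centralizer of $\kk$ in $\g$. For $x\in E^K$ the element $u=x_h$ lies in $\z_\C\cap\q_h$, and Cartan's formula $\mathcal L_u=d_h\iota_x+\iota_xd_h$ holds on $(\alt E^*)^K$. Every invariant $(2n-1)$-form is $\iota_x\Omega^n$ for such an $x$, and $\mathcal L_u\Omega^n=-m_h(x)\Omega^n$. Therefore
\begin{equation}\label{top}
d_h\phi=-m_h\wedge\phi\qquad\text{for all }\phi\in(\alt^{2n-1}E^*)^K.
\end{equation}

\section{The Chern-Ricci form}\label{ricci}

Since $m$ restricts to a character of $\q_h$, we have $d_hm_h=0$ for all $h$. Polarizing in $h$, we may define
\[R=-d_1m_2=d_2m_1 .\]
This $2$-form is $K$-invariant and closed for every $d_h$. It is real by \eqref{dagger}.

\begin{proposition}\label{positive}
The form $R$ is semipositive, and $m_1,m_2$ vanish on $\ker R$. In particular, $R=0$ if and only if $m=0$.
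\end{proposition}

\begin{proof}
For small $t$ the form $\Omega_t=\Omega+tR$ is positive and $d_1$-closed. Applying \eqref{top} to $m_2\wedge\Omega_t^{n-1}$ we get
\[R\wedge\Omega_t^{n-1}=m_1^\dagger\wedge m_1\wedge\Omega_t^{n-1}.\]
Diagonalize $R$ as in \eqref{diag}, write $m_1=\sum_a(\alpha_a\psi_a+\beta_a\psi_a^\dagger)$ and put $\mu_a=|\alpha_a|^2+|\beta_a|^2$. The identity becomes
\[\sum_a\frac{r_a-\mu_a}{1+tr_a}=0 .\]
The functions $(1+tr)^{-1}$ of $t$, for distinct values of $r$, are linearly independent. Hence, if $r$ occurs $k$ times among the $r_a$, then $kr=\sum_{r_a=r}\mu_a$. So $r\geq0$, and $\mu_a=0$ whenever $r_a=0$. This shows that $m_1$ vanishes on $\ker R$. So does $m_2=-m_1^\dagger$, because $\ker R$ is $j$-invariant.
\end{proof}

\begin{lemma}\label{chern}
Let $G$ be unimodular and let $\rho$ be the Chern-Ricci form of an invariant Hermitian metric on $(X,J_1)$. For $v\in V$ and $x=v-iJ_1v$ we have
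\[\rho(v,J_1v)+\rho(J_2v,J_3v)=R(x,jx).\]
\end{lemma}

\begin{proof}
Here $\tau=-m$. The $(0,1)$-part of the Obata connection on the canonical bundle is $\bar\partial$, and $\Omega^n$ has constant norm. So the Chern connection form in the frame $\Omega^n$ is $m^{0,1}-m^{1,0}$, and $\rho=d(m\circ J_1)$. By \eqref{torsion},
\[\rho(x_1,y_2)=i\,m_2(L(x_1)y)+i\,m_1(L(y_2)x).\]
Hence $\rho(x_1,y_2)-\rho(y_1,x_2)=i(d_2m_1-d_1m_2)(x,y)=2iR(x,y)$. It remains to take $y=jx$.
\end{proof}

\section{Homogeneous HKT manifolds with non-zero modular form}\label{nonzero}

The aim of this section is the following inequality, which cannot hold on a unimodular group.

\begin{proposition}\label{nahm}
Assume that $m\neq0$ and that $\z$ has no subalgebra isomorphic to $\mathfrak{su}(2)$. Then there is $Y\in\z$ with
\[\tr(\ad_Y)\geq 2m(Y)>0 .\]
\end{proposition}

The first step does not use the assumption on $\z$. The equations in it are those of a self-similar solution of Nahm's equations (compare \cite{Kr}).

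\begin{lemma}\label{triple}
If $m\ne0$, there are $Y\in\z$, $b\in\z_\C$ and $c\in i\z$ such that
\begin{equation}\label{eqs}
[Y,b]=b-\tfrac12[c,b],\qquad [Y,\bar b]=\bar b+\tfrac12[c,\bar b],\qquad [Y,c]=c-[\bar b,b].
\end{equation}
Moreover, $a=Y+\frac12c$ lies in $\q_1$, $\bar a=Y-\frac12c$ lies in $\q_2$, and $m(a)=m(\bar a)=m(Y)>0$.
\end{lemma}

\begin{proof}
Let $F=\ker R$, and let $F^\perp$ be its orthogonal complement for $\Omega$. By Proposition \ref{positive} there are unique $e,f\in F^\perp$ with $\iota_eR=m_1$ and $\iota_fR=m_2$. They are non-zero and fixed by $K$. Also $f=je$, because $R$ is real and $m_2=-m_1^\dagger$.

Let $h=(1,t)$ and consider the elements $A=f_h$ and $Z=(e+tf)_h$ of $\z_\C\cap\q_h$. By Cartan's formula,
\[\mathcal L_AR=d_hm_2=-R,\qquad \mathcal L_ZR=d_hm_h=0,\qquad \mathcal L_Am_h=0 .\]
So $A$ and $Z$, acting on $\q_h/\kk_\C\cong E$, preserve $F$. Applying $\mathcal L_A$ to $\iota_{\theta(Z)}R=m_h$ gives $\theta([A,Z])\equiv\theta(Z)$ modulo $F$.

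Now let $u\in\q_h$ with $\theta(u)\in F$. In the identity $d_h\Omega(A,Z,u)=0$, the terms containing $[Z,u]$ and $[u,A]$ vanish, since they pair $F$ with $F^\perp$. Hence $\theta([A,Z])\in F^\perp$. We conclude that
\begin{equation}\label{aff}
[A,Z]\equiv Z\pmod{\z_\C\cap\kk_\C}.
\end{equation}

Put $a=f_1$, $b=e_1$, $c=a-\bar a$ and $Y=\frac12(a+\bar a)$. Then $\bar a=-e_2$ and $\bar b=f_2$, so that
\[A=a+t\bar b,\qquad Z=b+tc+t^2\bar b .\]
The coefficients of $1$, $t^2$ and $t$ in \eqref{aff} are the three equations \eqref{eqs}, modulo $\z_\C\cap\kk_\C$. This subspace is central in $\z_\C$. The errors in the first two equations are conjugate to each other, and the error in the third is imaginary. We absorb them into $b$ and $c$, and redefine $a=Y+\frac12c$. This changes $a$ only by an element of $\kk_\C$. Finally, $m(a)=m_1(f)=R(e,je)>0$, and $m$ is real.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nahm}]
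Write $b=u_1+iu_2$ and $c=2iu_3$ with $u_k\in\z$. Let $\bb\subset\z$ be the subalgebra generated by $Y,u_1,u_2,u_3$.

\textsl{Step 1: $\bb$ is solvable.} The only real simple Lie algebra not containing $\mathfrak{su}(2)$ is $\mathfrak{sl}(2,\R)$. So, by Levi's theorem, the quotient of $\z$ by its radical is a sum of copies of $\mathfrak{sl}(2,\R)$. It is enough to show that $\bb$ has solvable image in each copy.

We work in one of them, with Killing form $B$. By \eqref{eqs}, $Z=b+tc+t^2\bar b$ satisfies $[a+t\bar b,Z]=Z$. Hence $B(Z,Z)=0$ for all $t$. Expanding in $t$, we find that the Gram matrix of $u_1,u_2,u_3$ is a multiple of the identity. Since $B$ has signature $(2,1)$, this multiple is zero, and the $u_k$ lie on one line. Then \eqref{eqs} gives $[Y,u_k]=u_k$, and the image of $\bb$ is solvable.

\textsl{Step 2: $c$ has weights of real part at least $1$.} For a finite-dimensional $\bb_\C$-module $W$, let $W_{\geq s}$ and $W_{<s}$ be the sums of the generalized eigenspaces of $Y$ whose eigenvalues have real part $\geq s$ and $<s$, respectively. The ideal $\u=[\bb_\C,\bb_\C]$ is nilpotent, and it contains $b,\bar b,c$ by \eqref{eqs}. Let $\u^k$ be its descending central series, with $\u^1=\u$.

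Suppose that the components of $b,\bar b,c$ in $\u_{<1}$ belong to $\u^k$. Then the brackets among $b,\bar b,c$ lie in $\u_{\geq1}+\u^{k+1}$. By \eqref{eqs}, the operator $\ad_Y-1$ maps these components into $\u^{k+1}$. This operator preserves $\u^{k+1}$ and is invertible on $\u_{<1}$, so the components themselves lie in $\u^{k+1}$. By induction they vanish, and $c\in\u_{\geq1}$.

\textsl{Step 3: the trace inequality.} As $\bb$ centralizes $\kk$, it acts on $W=\g_\C/\kk_\C=E_1\oplus E_2$. By Step 2, $c$ maps $W_{\geq s}$ into $W_{\geq s+1}$. Hence $a$ and $\bar a$ preserve the filtration $W_{\geq s}$, and they act on its graded pieces as $Y$ does. Moreover, $a$ preserves $E_1$ with trace $m(a)$, and $\bar a$ preserves $E_2$ with trace $m(\bar a)$. For $s_0$ sufficiently negative we therefore have
\begin{align*}
\tr(\ad_Y)&=4ns_0+\int_{s_0}^\infty\dim W_{\geq s}\,ds,\\
m(a)+m(\bar a)&=4ns_0+\int_{s_0}^\infty\big(\dim(W_{\geq s}\cap E_1)+\dim(W_{\geq s}\cap E_2)\big)\,ds .
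\end{align*}
Since $E_1\cap E_2=0$, the first integrand is at least the second. Thus $\tr(\ad_Y)\geq2m(Y)$.
\end{proof}

\section{Homogeneous HKT manifolds with vanishing modular form}\label{zero}

\begin{theorem}\label{nil}
Assume that $G$ is unimodular and $m=0$. Then $X$ is isomorphic, as a hyperhermitian manifold, to a simply connected nilpotent Lie group $N$ with a left invariant metric and an abelian hypercomplex structure. Under this isomorphism $G\subset N\rtimes C$, where $C$ is the compact group of triholomorphic isometric automorphisms of $N$.
\end{theorem}

Throughout this section we assume $m=0$ and $\tr\ad=0$, so that $\tau=0$ as well.

\subsection{Splitting off the isotropy}

\begin{lemma}\label{cocycle}
Let $L$ be a representation of a complex Lie algebra $\q$ on $E$ by traceless operators, and let $\theta:\q\to E$ be a surjective cocycle with kernel $\mathfrak l$. Assume that all scalar relative cochains of $(\q,\mathfrak l)$ of degree $2n-1$ are closed. If $v\in E$ and $L(\mathfrak l)v=0$, then $\theta_v=\theta+L(\cdot)v$ is also surjective with kernel $\mathfrak l$.
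\end{lemma}

\begin{proof}
The relative cocycles $\theta$ and $\theta_v$ are cohomologous, and $\alt^{2n}E$ is a trivial module. Hence their top exterior powers are cohomologous scalar cocycles of degree $2n$. By assumption they are equal, and the first one is non-zero.
\end{proof}

The Killing form $B$ of $\g$ is negative definite on $\kk$, because the action is effective. From now on we identify $V$ with the complement $\kk^\perp$ defined by $B$.

\begin{proposition}\label{ideal}
For every $h$, the subspace $E_h$ is a solvable unimodular ideal of $\q_h$.
\end{proposition}

\begin{proof}
Let $\rr$ be the radical of $\q_h$. A compact group of automorphisms of a Lie algebra preserves some Levi subalgebra \cite{Mo}. Let $\s\subset\q_h$ be a Levi subalgebra preserved by $K$. By Whitehead's lemma, the set of $v\in E$ with $\theta_v|_\s=0$ is a non-empty affine subspace. It is $K$-invariant, so it contains a $K$-fixed vector. By \eqref{top}, Lemma \ref{cocycle} applies to $(\q_h,\kk_\C)$, and it gives $\s\subset\kk_\C$. Thus $\q_h=\kk_\C+\rr$.

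Let $x\in E_h$, $y\in\q_h$ and $\xi\in\kk_\C$. Then $[\xi,y]\in\kk_\C+[\q_h,\rr]$. The ideal $[\q_h,\rr]$ acts nilpotently on $\g_\C$, so it is $B$-orthogonal to $\q_h$. Therefore
\[B([y,x],\xi)=B(x,[\xi,y])=0 ,\]
and $E_h$ is an ideal. It is solvable because it meets the Levi subalgebra $\s$ trivially. It is unimodular because $m=0$.
\end{proof}

Hence \eqref{bracket} is a solvable unimodular Lie bracket on $E$ for every $h$. The operators $d_h$ extend to differentials on all of $\alt E^*$. They are linear in $h$, satisfy \eqref{dagger}, annihilate $\Omega$ and vanish in degree $2n-1$.

\subsection{The brackets on $E$}
Define a positive definite Hermitian product on $E^*$ by
\[\langle\psi,\chi\rangle\,\Omega^n=\chi^\dagger\wedge\psi\wedge\Omega^{n-1}.\]
For $\chi\in E^*$ with $d_1\chi=0$ we set $D_1^\chi=d_1+\chi\wedge$ and $D_2^\chi=d_2+\chi^\dagger\wedge$. By \eqref{dagger},
\begin{equation}\label{twdagger}
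(D_1^\chi\phi)^\dagger=-D_2^{-\chi}\phi^\dagger,\qquad (D_2^\chi\phi)^\dagger=D_1^{-\chi}\phi^\dagger .
\end{equation}

\begin{lemma}\label{hodge}
Let $\chi,\psi\in E^*$ with $d_1\chi=0$ and $D_1^\chi\psi=0$. Then $D_2^\chi\psi=0$ if and only if $\langle\psi,\chi\rangle=0$.
\end{lemma}

\begin{proof}
Assume first that $d_2\chi=0$. Then $\chi^\dagger$ is also closed for $d_1$ and $d_2$, and $D_1^\chi,D_2^\chi$ anticommute. Let $\beta=D_2^\chi\psi$. Since $d_2$ vanishes in degree $2n-1$,
\[\beta\wedge\Omega^{n-1}=\langle\psi,\chi\rangle\,\Omega^n .\]
This proves one implication, and also the other one when $n=1$.

Let $n\ge2$ and $\beta\wedge\Omega^{n-1}=0$. We have $D_1^\chi\beta=0$ and $\beta^\dagger=D_1^{-\chi}\psi^\dagger$, so
\[\beta\wedge\beta^\dagger\wedge\Omega^{n-2}=d_1(\beta\wedge\psi^\dagger\wedge\Omega^{n-2})=0 .\]
Write $\beta=\beta'+i\beta''$ with $\beta',\beta''$ real, so that $\beta\wedge\beta^\dagger=(\beta')^2+(\beta'')^2$. If $\phi$ is either of these two forms, then $\sum r_a=0$ in \eqref{diag}. Thus $\phi^2\wedge\Omega^{n-2}$ is a positive multiple of $-\sum r_a^2\,\Omega^n$. It follows that $\beta=0$.

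The case $\chi=0$ of what we have just proved shows that every $d_1$-closed $1$-form is $d_2$-closed. So the initial assumption always holds.
\end{proof}

\begin{proposition}\label{flat}
There are a finite set $\Sigma\ni 0$ of $K$-invariant imaginary linear forms on $V$ and a $K$-invariant decomposition $E=\bigoplus_{\lambda\in\Sigma}E^\lambda$ with the following properties.
\begin{enumerate}
\item[(i)] $jE^\lambda=E^{-\lambda}$, and $\Omega(E^\lambda,E^\mu)=0$ unless $\lambda+\mu=0$.
\item[(ii)] $\lambda_h$ vanishes on $E^\mu$ for $\mu\neq0$.
\item[(iii)] $[x,y]_h=\mu_h(x)\,y-\lambda_h(y)\,x$ for $x\in E^\lambda$ and $y\in E^\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\a=(E,[\,,]_1)$, and let $\a=\bigoplus\a^\chi$ be the root decomposition for a Cartan subalgebra $\a^0$. By Lie's theorem each root $\chi$ extends to a character of $\a$, and this character vanishes on the non-zero root spaces. Let $\sigma(x)$ be the derivation acting on $\a^\chi$ as the scalar $\chi(x)$. The elements $x-\sigma(x)$ form the nilradical of $\a\rtimes\sigma(\a)$. Hence
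\[[x,y]'=[x,y]_1-\sigma(x)y+\sigma(y)x\]
is a nilpotent Lie bracket, graded by the roots. It is the nilshadow of $\a$. Let $d'$ be its differential.

Write $\alt E^*=\bigoplus\Lambda^\chi$ for the multiplicative grading in which $(\a^\chi)^*\subset\Lambda^\chi$. The characters of $\a$ lie in $\Lambda^0$. Thus $D_1^\chi$ preserves each $\Lambda^{\chi'}$, and it equals $d'$ on $\Lambda^\chi$. For $\chi'\neq\chi$ the complex $(\Lambda^{\chi'},D_1^\chi)$ is acyclic. Indeed, take $x\in\a^0$ with $\chi(x)\ne\chi'(x)$. Then $D_1^\chi\iota_x+\iota_xD_1^\chi=\mathcal L_x+\chi(x)$ is invertible on $\Lambda^{\chi'}$.

In particular, $\Omega$ is $d_1$-cohomologous to its component $\Omega_0\in\Lambda^0$. So $d'\Omega_0=0$ and $\Omega_0^n=\Omega^n\neq0$.

\textsl{Claim: $[\,,]'=0$.} Otherwise, choose a root vector $z\neq0$, say $z\in\a^{-\chi}$, in the last non-zero term of the descending central series of $[\,,]'$. Then $z$ is central and is a sum of commutators. The form $\psi=\iota_z\Omega_0\in\Lambda^\chi$ is non-zero and $d'$-closed, and it is not a multiple of $\chi$. Subtracting a multiple of $\chi$ from it, we get $\tilde\psi\ne0$ with $D_1^\chi\tilde\psi=0$ and $\langle\tilde\psi,\chi\rangle=0$.

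By Lemma \ref{hodge} and \eqref{twdagger}, the form $\tilde\psi^\dagger$ is $D_1^{-\chi}$-closed. It is therefore $D_1^{-\chi}$-cohomologous to a $d'$-closed form $\eta\in\Lambda^{-\chi}$. Since $d_1$-exact forms of top degree vanish,
\[\tilde\psi^\dagger\wedge\tilde\psi\wedge\Omega^{n-1}=\eta\wedge\psi\wedge\Omega_0^{n-1}=\tfrac1n\,\eta(z)\,\Omega_0^n=0 .\]
This contradicts $\tilde\psi\neq0$ and proves the claim.

Consequently, the kernel of $D_1^\chi$ on $E^*$ is $(\a^\chi)^*+\C\chi$. Let $W^\chi\subset E^*$ be the common kernel of $D_1^\chi$ and $D_2^\chi$. By Lemma \ref{hodge}, $W^0=(\a^0)^*$, and for $\chi\ne0$ the space $W^\chi$ projects isomorphically onto $(\a^\chi)^*$ along $W^0$. So $E^*=\bigoplus W^\chi$. By \eqref{twdagger} we have $(W^\chi)^\dagger=W^{-\chi}$.

To each root $\chi$ associate the imaginary form $\lambda$ with $\lambda_1=\chi$ and $\lambda_2=\chi^\dagger$, and let $E=\bigoplus E^\lambda$ be the dual decomposition. Then $jE^\lambda=E^{-\lambda}$. Property (ii) holds because $\chi,\chi^\dagger\in W^0$. Property (iii) restates the equation $d_h\psi=-\lambda_h\wedge\psi$ for $\psi\in W^\chi$.

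Let $\Omega_\nu$ be the component of $\Omega$ of weight $\nu\ne0$ for the new decomposition. From $d_h\Omega=0$ we get $\nu_1\wedge\Omega_\nu=\nu_2\wedge\Omega_\nu=0$. The forms $\nu_1$ and $\nu_2=\nu_1^\dagger$ are linearly independent, so $\Omega_\nu$ is a multiple of $\nu_1\wedge\nu_2$. This form has weight zero, hence $\Omega_\nu=0$, and (i) follows.

Finally, the spaces $W^\chi$ depend only on $d_1,d_2$ and $\dagger$. The connected group $K$ therefore fixes each $\lambda$ and preserves each $E^\lambda$.
\end{proof}

\subsection{A grading of $\g_\C$}
So far we have no information on the brackets $[E_1,E_2]$. We obtain it from the compactness of $\C P^1$. Put
\[\g^\lambda=(E^\lambda)_1\oplus(E^\lambda)_2\quad(\lambda\neq0),\qquad \g^0=\kk_\C\oplus(E^0)_1\oplus(E^0)_2 .\]

\begin{proposition}\label{grading}
We have $[\g^\lambda,\g^\mu]\subset\g^{\lambda+\mu}$. For $x\in E^0$, the operator $\ad_{x_h}-\lambda(x_h)$ is nilpotent on $\g^\lambda$.
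\end{proposition}

\begin{proof}
Let $\nu\ne0$ be an integral combination of elements of $\Sigma$. Then $\nu_h=h_1\nu_1+h_2\nu_1^\dagger$ is non-zero for every $h$, and it is supported on $E^0$. Hence such combinations are determined by their restrictions to the abelian subalgebra $\ft_h=(E^0)_h$.

We show that all weights of $\ft_h$ on $\g_\C$ are restrictions of elements of $\Sigma$. On $E_h$ this is Proposition \ref{flat}, and on $\q_h/E_h$ the action is trivial. It remains to consider $\g_\C/\q_h\cong(E,L)$.

Let $E=\bigoplus E_{(\nu)}$ be the decomposition into generalized weight spaces of $L(\ft_h)$. The cohomology of $\ft_h$ with values in $E_{(\nu)}$ vanishes for $\nu\ne0$. So there is $v\in E$ with $\theta_v(\ft_h)\subset E_{(0)}$. For $x\in\ft_h$ and $y\in(E^\lambda)_h$, the cocycle identity gives
\[(L(x)-\lambda(x))\,\theta_v(y)=L(y)\theta_v(x)\in E_{(\lambda)} .\]
As this holds for all $x$, we get $\theta_v(y)\in E_{(\lambda)}$. By Lemma \ref{cocycle}, applied to $\q=E_h$ and $\mathfrak l=0$, the map $\theta_v:E_h\to E$ is onto. So no other weights occur.

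Let $P_\lambda(h)\in\operatorname{End}\g_\C$ be the projection onto the generalized weight space of $\ft_h$ for $\lambda\in\Sigma$. It depends only on $[h]\in\C P^1$. Near a given $h$, choose $x\in E^0$ such that the numbers $\lambda(x_h)$ are distinct. Then $P_\lambda(h)$ is a spectral projection of $\ad_{x_h}$, so it is holomorphic in $h$. A holomorphic function on $\C P^1$ is constant, hence $P_\lambda$ does not depend on $h$.

The image of $P_\lambda$ therefore contains $(E^\lambda)_h$ for all $h$. The image of $P_0$ also contains $\kk_\C$, since $[\ft_h,\kk_\C]\subset\ft_h$. So the generalized weight spaces of every $\ft_h$ are the $\g^\lambda$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nil}]
For $v\in V_\C$ let $\delta(v)$ be the operator acting on $\g^\lambda$ as the scalar $\lambda(v)$. By Proposition \ref{grading} it is a derivation. If $v\in V$, then $\delta(v)$ is real and annihilates $\kk$. On $V$ it commutes with $\hcx$ and is skew-symmetric, by Proposition \ref{flat}(i). Set
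\[\mathfrak d=\delta(V),\qquad\tilde\g=\g\rtimes\mathfrak d,\qquad\tilde\kk=\kk\oplus\mathfrak d,\qquad\n=\{v-\delta(v):v\in V\},\]
so that $\tilde\g=\tilde\kk\oplus\n$. The elements of $\tilde\kk$ act on $\tilde\g$ semisimply, with imaginary eigenvalues.

Let $\n_h=\{x_h-\delta(x_h):x\in E\}$. These subspaces have three properties.
\begin{itemize}
\item $\n_h$ is abelian, by Proposition \ref{flat}(iii).
\item $\n_h$ is normalized by $\tilde\kk$, because each $\lambda$ is $K$-invariant and satisfies Proposition \ref{flat}(ii).
\item The elements of $\n_h$ are $\ad$-nilpotent. For $x\in E^0$ this is Proposition \ref{grading}. For $x\in E^\lambda$ with $\lambda\ne0$, we have $\delta(x_h)=0$ and $\ad_{x_h}$ shifts the grading. Sums of such elements are $\ad$-nilpotent because they commute.
\end{itemize}

\textsl{Claim: $\n$ is contained in the radical of $\tilde\g$.} Let $\s$ be the quotient of $\tilde\g_\C$ by its radical, with Killing form $B_\s$. Let $\mathfrak l$ and $\p_h$ be the images of $\tilde\kk_\C$ and $\n_h$ in $\s$. The form $B_\s$ is non-degenerate on $\mathfrak l$, being negative definite on the image of $\tilde\kk$. Put $\p=\mathfrak l^\perp$.

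The ideal $\p_h$ of $\mathfrak l+\p_h$ consists of nilpotent elements, so it is orthogonal to $\mathfrak l+\p_h$. Thus $\p_h$ is an isotropic subspace of $\p$. For independent $h,h'$ we have $\p=\p_h+\p_{h'}$. The intersection $\p_h\cap\p_{h'}$ is orthogonal to $\p$, so
\begin{equation}\label{sum}
\p=\p_h\oplus\p_{h'} .
\end{equation}

Since $\p_1$ and $\p_2$ are abelian, $[\p_1,\p_2]$ is orthogonal to both of them, and hence lies in $\mathfrak l$. Therefore $\s=\p_1\oplus\mathfrak l\oplus\p_2$ is a grading, with degrees $1,0,-1$. The grading derivation is inner, equal to $\ad_\zeta$ for some $\zeta$ of degree zero, that is, $\zeta\in\mathfrak l$.

Take $h=(1,1)$. Then $\ad_\zeta$ preserves $\p_h$, so $\p_h=(\p_h\cap\p_1)\oplus(\p_h\cap\p_2)$. By \eqref{sum} this gives $\p_h=0$. Using \eqref{sum} again, $\p=\p_1=\p_2$, and so $\p=0$. This proves the claim.

The $\ad$-nilpotent elements of the radical form the nilradical. As $\n_\C=\n_1+\n_2$, the nilradical of $\tilde\g$ contains $\n$. Suppose that it contains an element $\xi+\delta(v)$ of $\tilde\kk$, with $\xi\in\kk$ and $v\in V$. This element acts both semisimply and nilpotently, so $\delta(v)=-\ad_\xi$ on $\g$. The nilradical is orthogonal to $\tilde\g$ for the Killing form, and $v-\delta(v)\in\n$. Hence
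\[0=B(v,\xi)=\tr(\delta(v)\ad_\xi)=-B(\xi,\xi).\]
Thus $\xi=0$ and $\delta(v)=0$. We conclude that $\n$ is the nilradical, and $\tilde\g=\n\rtimes\tilde\kk$.

Transport the hyperhermitian structure of $V$ to $\n$ by $v\mapsto v-\delta(v)$. The $(1,0)$-space of each $J_\alpha$ is one of the $\n_h$, so the hypercomplex structure is integrable and abelian. Moreover, $\tilde\kk$ acts on $\n$ by skew-symmetric derivations commuting with $\hcx$.

Let $N$ be the simply connected group of $\n$, and let $C$ be as in the statement. We have obtained a homomorphism from $\g$ to the Lie algebra of $N\rtimes C$. It defines an isometric and triholomorphic action of the universal cover of $G$ on $N$. The isotropy algebra at the identity is $\kk$, and the orbit map induces the isomorphism $V\to\n$ above. The orbit of the identity is open and complete, so the action is transitive. As $N$ and $X$ are simply connected, they are equivariantly isomorphic.
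\end{proof}

\section{Compact quotients and examples}\label{compact}

We first record what the previous sections give when no compact quotient is available.

\begin{theorem}\label{hom}
Let $X=G/K$ be a homogeneous HKT manifold as in \S\ref{setting}.
\begin{enumerate}
\item[(i)] If $G$ is unimodular and $R\neq0$, then $\z$ contains a copy of $\mathfrak{su}(2)$, and $X$ is not contractible.
\item[(ii)] If $X$ is contractible, then $G$ is unimodular if and only if the metric is balanced. In this case $X$ is a nilpotent Lie group with an abelian hypercomplex structure.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\z$ contains $\mathfrak{su}(2)$. This subalgebra meets $\kk$ trivially, because $\z\cap\kk$ is central in $\z$. It integrates to a compact subgroup commuting with $K$. So $K$ lies in a maximal compact subgroup $K'$ of larger dimension. Then $X$ is homotopy equivalent to the closed manifold $K'/K$, and it is not contractible. Together with Proposition \ref{nahm}, this proves (i).

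In (ii), $\z$ contains no $\mathfrak{su}(2)$. We have $\tr\ad=0$ if $G$ is unimodular, and $\tr\ad=m$ if the metric is balanced. In both cases Proposition \ref{nahm} forces $m=0$. Then $\tr\ad=\tau=0$, and Theorem \ref{nil} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $X=G/K$ and choose $\Gamma$ as in \S\ref{prelim}. The group $G$ is unimodular, and by averaging it preserves an HKT metric on $X$. Inequality \eqref{ineq} follows from Proposition \ref{positive} and Lemma \ref{chern}.

If $R=0$, then $m=0$, and Theorem \ref{nil} identifies $X$ with $N$ and $\Gamma$ with a discrete cocompact subgroup of $N\rtimes C$. By Auslander's theorem, $(\Gamma\cap N)\backslash N$ is a nilmanifold that finitely covers $M$. This is case (A).

If $R\neq0$, then $M$ is not aspherical by Theorem \ref{hom}(i). The subalgebra $\mathfrak{su}(2)\subset\z$ gives a homomorphism $\SU(2)\to G$ whose image commutes with $K$. So $\SU(2)$ acts on $\Gamma\backslash G/K$ by right translations. The action is locally free because $\mathfrak{su}(2)\cap\kk=0$. This is case (B).
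\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
In case (A), conditions (i) and (ii) hold. Since $\tau=0$, the form $\Omega^n$ is parallel on $\Gamma\backslash X$. The image of the holonomy group of $M$ in $\GL(n,\H)/\SL(n,\H)\cong\R_{>0}$ is then finite, hence trivial. This gives (iii). A parallel $(2n,0)$-form is holomorphic, so (iii) always implies (iv). Condition (v) holds because nilmanifolds admit no metric of positive scalar curvature \cite{GL}.

In case (B), conditions (i) and (ii) fail. A closed manifold with a non-trivial $\SU(2)$-action has a metric of positive scalar curvature \cite{LY}, so (v) fails. If (iv) held, then $\rho=i\partial\bar\partial u$ for a function $u$ on $M$. Averaging would give $\rho=0$, a contradiction. So (iv) and (iii) fail.

For the last assertion, note that the center of a Lie algebra with an abelian hypercomplex structure is $\hcx$-invariant. By induction, so is every term of the ascending central series of $\n$. The Obata connection is given by \cite{Sol}
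\[\nabla_uv=\tfrac12\big([u,v]+J_1[J_1u,v]-J_2[u,J_2v]+J_3[J_1u,J_2v]\big).\]
Thus $\nabla_u$ maps each term of the series into the preceding one, and the holonomy group of the covering nilmanifold is unipotent.
\end{proof}

\begin{corollary}
No compact locally homogeneous HKT manifold has Obata holonomy equal to $\SL(n,\H)$. A closed aspherical manifold whose fundamental group is not virtually nilpotent carries no locally homogeneous hypercomplex structure admitting an HKT metric.
\end{corollary}

The next two examples have locally free $\SU(2)$-actions. It is inequality \eqref{ineq} that obstructs HKT metrics on them.

\begin{example}
Let $r\ge1$ and $P=|q_0|^2-|q_1|^2-\dots-|q_r|^2$. Give the cone $X=\{P>0\}\subset\H^{r+1}$ the flat hypercomplex structure defined by right multiplication. The group $\R_{>0}\times\operatorname{Sp}(r,1)$ acts on it transitively, with isotropy $\operatorname{Sp}(r)$, and it has torsion-free cocompact lattices. Among the resulting quotients are bundles over compact quaternionic hyperbolic manifolds.

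The invariant volume is $P^{-2r-2}$ times Lebesgue measure, so $\rho=(2r+2)\,i\partial\bar\partial\log P$. At the point $(1,0,\dots,0)$ this form is negative along the $q_1$-axis. Hence none of these compact hypercomplex manifolds admits an HKT metric.
\end{example}

\begin{example}
Let $G=\GL(r,\H)$, with $J_1,J_2,J_3$ given by right multiplication by $-i,-j,-k$. The Obata connection is $\nabla_uv=uv$, so $\tau(u)=2r\operatorname{Re}\tr u$ and $\rho(u,v)=\tau(J_1[u,v])$. For a real matrix $v$ we find
\[\rho(v,J_1v)+\rho(J_2v,J_3v)=4r\tr(v^2).\]
For $r=1$ this is positive, and the compact quotients are quaternionic Hopf surfaces. For $r\geq2$ it is negative when $v\neq 0$ is skew-symmetric. So no compact quotient of $\GL(r,\H)$ with $r\ge2$ admits an HKT metric.
\end{example}

\begin{remark}
The HKT hypothesis in Corollary \ref{equiv} cannot be removed. The completely solvable hypercomplex solvmanifolds constructed in \cite[\S6]{AB} satisfy (ii) and (iii), but their fundamental groups are not virtually nilpotent. The solvmanifold of \cite{BF}, whose hypercomplex structure is not abelian on the given solvable Lie algebra, shows that in case (A) one may have to change the transitive group.
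\end{remark}

\begin{remark}
Case (B) contains the compact groups of Joyce \cite{Joy,FuG} and their products with manifolds of type (A). We do not know whether the fundamental group is always virtually nilpotent in this case.
\end{remark}

\end{document}
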